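\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A genus bound and cyclic Nielsen realization\\ for del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Lewis and Raman proved that the smooth, complex and metric Nielsen realization problems are equivalent for finite-order irreducible mapping classes of $\CP^2\# n\overline{\CP^2}$, $3\le n\le 7$, whose fixed lattice has rank one. We give a short proof of their theorem. Its main tool is an inequality that bounds the genus of a fixed surface of a periodic diffeomorphism in terms of its order and its eigenvalues on homology.
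\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $3\le n\le 7$, the smooth $4$-manifold
\[
M_n:=\CP^2\# n\overline{\CP^2}
\]
underlies the del Pezzo surfaces of degree $9-n$. Write $\Mod(M_n):=\pi_0(\Homeo^+(M_n))$. Given a class $f\in\Mod(M_n)$ of finite order, the \emph{cyclic Nielsen realization problem} is to find a representative of $f$ of the same order. One may require the representative to be a diffeomorphism, a complex automorphism, or an isometry of an Einstein metric.

On a closed oriented surface of genus at least two, each of these problems always has a solution (see \cite{Ker}). On $M_n$ each can fail. Lee, Lewis and Raman \cite{LLR} showed that for a natural family of classes the answers nevertheless agree. The purpose of this note is to simplify the proof.

\subsection{Statement of results}

Let $\Mod^+(M_n)$ be the subgroup preserving each of the two components of the cone of positive vectors in $H_2(M_n,\mathbb R)$. A class is \emph{reducible} if it preserves both summands of some orthogonal splitting
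\[
H_2(M_n,\Z)\cong H_2(M,\Z)\oplus\langle-1\rangle^{\oplus r},\qquad r>0,
\]
where $M$ underlies a del Pezzo surface. Otherwise it is \emph{irreducible}. Metrics of positive symplectic type are defined in Section~\ref{sec:metric}.

\begin{theorem}[{Lee--Lewis--Raman \cite[Theorem 1.1]{LLR}}]\label{thm:main}
Fix $3\le n\le 7$ and an irreducible class $f\in\Mod^+(M_n)$ of finite order $m$ with $H_2(M_n,\Z)^{\langle f\rangle}\cong\Z$. If $f$ has a representative of order $m$ of one of the following kinds, then it has one of each kind:
\begin{enumerate}[label=(\alph*)]
\item an isometry of an Einstein metric of positive symplectic type on $M_n$;
\item an automorphism of a complex structure $J$ for which $(M_n,J)$ is a del Pezzo surface;
\item a holomorphic isometry of a K\"ahler--Einstein structure on $M_n$;
\item an orientation-preserving diffeomorphism of $M_n$.
\end{enumerate}
\end{theorem}

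The difficult implication is (d)$\Rightarrow$(b). After conjugation, $f$ lies in the Weyl group $W_n$, the stabilizer of the canonical class. Six of the conjugacy classes that can occur do not come from automorphisms, and one must show that they fail (d). We derive all six obstructions from one inequality, together with the Lefschetz and $G$-signature formulas. For $w\in W_n$ put
\[
D(w):=\prod_{\lambda\ne1}(1-\lambda),
\]
where $\lambda$ runs with multiplicity over the eigenvalues of $w$ on $H_2(M_n,\C)$ other than $1$.

\begin{theorem}[Genus bound]\label{thm:genus}
Let $3\le n\le 7$, and let $\psi\in\Diff^+(M_n)$ have finite order $k$ and represent a class $w\ne1$ in $W_n$. If a component of $\Fix(\psi)$ is an orientable surface of genus $g$, then
\[
k^{2g}<D(w).
\]
\end{theorem}

Each of the six classes has a power $w$, of some order $k\ge4$, with $D(w)\le k^2$. A diffeomorphism realizing that power fixes only spheres and points, and a few lines of arithmetic then give a contradiction.

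\subsection{Related work}

The plan of the proof is that of \cite{LLR}: pass to the Weyl group, list the conjugacy classes, and realize or obstruct each one. We also take from that paper the passage to cubes and the signature computations at isolated fixed points. None of its results is assumed. The present proof is shorter in three places.

\begin{itemize}
\item The obstructions in \cite[\S5]{LLR} rest on Edmonds' theorem for actions of prime order \cite[Proposition 2.4]{Edm}. This requires the integral module structure of $H_2$, which is computed from explicit representatives. Theorem~\ref{thm:genus} applies to composite orders and needs only the characteristic polynomial.

\item The longest argument of \cite{LLR}, in \S5.4, concerns the class of type $A_7$, of order $8$. It goes through the possible fixed sets of the fourth power, including nonorientable ones. In the last case the square fixes a torus, and this is excluded by building a closed $4$-manifold from the quotient and comparing lattice indices. Here the torus is excluded because the inequality $4^2<16$ is false, and the fourth power is never examined.

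\item Eight explicit automorphisms replace the appeals to the classification of Dolgachev--Iskovskikh \cite{DI} and to McMullen's realization of Coxeter elements \cite{McM}. LeBrun's classification of Einstein metrics \cite{LeB} is not needed either.
\end{itemize}

Like \cite{LLR}, we use Carter's list of conjugacy classes \cite{Car}, so the proof is still enumerative. The surfaces in Section~\ref{sec:complex} are classical; see \cite{DI,Dol}.

The link between fixed surfaces and $H^1(G;H^2(M))$ behind Theorem~\ref{thm:genus} is known. It is due to Edmonds \cite{Edm} for $4$-manifolds and to Bogomolov--Prokhorov \cite{BP} for rational surfaces, in both cases for groups of prime order. Shinder \cite{Shi} treated cyclic actions on complex surfaces by equivariant cohomology; see also Kresch--Tschinkel \cite{KT}. The first two steps of our proof are a smooth, one-sided version of that method. We add a third step, which bounds the cohomology group strictly by $D(w)$.

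\subsection{Outline}

Section~\ref{sec:coxeter} moves $f$ into the Weyl group and lists the possible classes. Section~\ref{sec:complex} realizes all but six of them by automorphisms, and Section~\ref{sec:metric} supplies invariant metrics. Section~\ref{sec:smooth} proves Theorem~\ref{thm:genus}, rules out the six classes, and deduces Theorem~\ref{thm:main}.

\section{Coxeter theory and irreducible classes}\label{sec:coxeter}

This section reduces Theorem~\ref{thm:main} to a list of characteristic polynomials. Throughout the paper $3\le n\le7$. We abbreviate $H_2:=H_2(M_n,\Z)$, and write $H,E_1,\dots,E_n$ for its standard orthogonal basis, with $H^2=1$ and $E_j^2=-1$.

\subsection{The Weyl group}

The action on homology identifies $\Mod(M_n)$ with the isometry group of $H_2$, by work of Freedman, Perron and Quinn (see \cite[\S1.3]{GGHKP}). Every isometry of $H_2$ is induced by a diffeomorphism \cite[Theorem 2]{WallD}. Hence each of the conditions (a)--(d) depends only on the conjugacy class of $f$. Each also passes from $f$ to its powers.

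We need the following description of $\Mod^+(M_n)$ as a hyperbolic reflection group. Set
\[
\Delta:=\{H-E_1-E_2-E_3,\ E_1-E_2,\ \dots,\ E_{n-1}-E_n,\ E_n\}.
\]

\begin{theorem}[{Wall \cite{WallO}, Vinberg \cite{Vin}; cf.\ \cite[\S5.13]{Hum}}]\label{thm:chamber}
Let $v\in H_2$ satisfy $v^2>0$ and $v\cdot H>0$. Its $\Mod^+(M_n)$-orbit contains a vector $v'$ with $v'\cdot\alpha\ge0$ for all $\alpha\in\Delta$. The stabilizer of any such $v'$ is generated by the reflections in those $\alpha\in\Delta$ with $v'\cdot\alpha=0$.
\end{theorem}

The \emph{Weyl group} $W_n$ is the stabilizer of $K:=-3H+E_1+\dots+E_n$. Taking $v'=-K$ shows that it is generated by the reflections in $\Delta\setminus\{E_n\}$. The lattice $\EE_n:=K^\perp$ is even because $K$ is characteristic, and negative definite because $K^2=9-n>0$. For $n=3,\dots,7$, the group $W_n$ acts on it as the Weyl group of type $A_2+A_1$, $A_4$, $D_5$, $E_6$, $E_7$, respectively.

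\begin{lemma}\label{lem:weyl}
An irreducible class $f\in\Mod^+(M_n)$ of finite order $m$ is conjugate to an element of $W_n$.
\end{lemma}

\begin{proof}
The vector $v=\sum_{j=0}^{m-1}f^j(H)$ is fixed by $f$ and lies in the same component of the positive cone as $H$. After conjugating $f$, we may assume that $v\cdot\alpha\ge0$ for all $\alpha\in\Delta$. If $v\cdot E_n\ne0$, then $f\in W_n$ by Theorem~\ref{thm:chamber}.

Suppose that $v\cdot E_n=0$. Then the negative definite lattice $v^\perp$ contains vectors of square $-1$. By the Cauchy--Schwarz inequality, any two of them are orthogonal or agree up to sign. So they span an $f$-invariant sublattice $\langle-1\rangle^{\oplus r}$ with $r>0$, which is an orthogonal summand of $H_2$. Its complement is unimodular of signature $(1,n-r)$. By \cite[Chapter V]{Ser}, the complement is the intersection lattice of $\CP^2\#(n-r)\overline{\CP^2}$ or of $\CP^1\times\CP^1$. Thus $f$ is reducible, a contradiction.
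\end{proof}

\subsection{Cuspidal conjugacy classes}

For $w\in W_n$, let $P_w$ and $\tau(w)$ be the characteristic polynomial and the trace of $w$ on $\EE_n$. The element $w$ is \emph{cuspidal} if $P_w(1)\neq0$, that is, if $H_2^{\langle w\rangle}=\Z K$. Write $\Phi_d$ for the $d$th cyclotomic polynomial.

\begin{proposition}[{Carter \cite{Car}; see \cite[Proposition 3.4.11, Tables B.4, B.5]{GP}}]\label{prop:carter}
For $n=5,6,7$, the map $w\mapsto P_w$ is a bijection from the cuspidal conjugacy classes of $W_n$ to the polynomials in row $n$ of the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|}
\hline
n&\text{List I}&\text{List II}\\ \hline\hline
5&\Phi_2\Phi_8&\Phi_2^3\Phi_4,\quad \Phi_2\Phi_4\Phi_6\\ \hline
6&\Phi_3\Phi_{12},\quad\Phi_9,\quad\Phi_3\Phi_6^2,\quad\Phi_2^2\Phi_3\Phi_6,\quad\Phi_3^3&\\ \hline
7&\Phi_2\Phi_{18},\quad\Phi_2\Phi_{14},\quad\Phi_2\Phi_6\Phi_{12},\quad\Phi_2\Phi_6^3,&\Phi_2^5\Phi_6,\quad\Phi_2^3\Phi_{10},\\
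 &\Phi_2^3\Phi_6^2,\quad\Phi_2\Phi_3^2\Phi_6,\quad\Phi_2^3\Phi_4^2,\quad\Phi_2^7&\Phi_2\Phi_6\Phi_{10},\quad\Phi_2\Phi_4\Phi_8\\ \hline
\end{array}
\]
\end{proposition}

For now, the division into two lists is only notation. In the order shown, the classes of List II are those called $D_2+D_3$, $D_5(a_1)$, $D_4+3A_1$, $D_6+A_1$, $E_7(a_3)$ and $A_7$ in \cite{LLR}.

Traces can be read off from fixed sets. If $\psi\in\Diff^+(M_n)$ has finite order and represents $w\in W_n$, the Lefschetz formula for periodic maps \cite[Theorem 1]{KS} says that
\begin{equation}\label{eq:lef}
\chi(\Fix(\psi))=3+\tau(w).
\end{equation}

\section{Complex Nielsen realization via equations}\label{sec:complex}

In this section we write down the automorphisms that we need. A del Pezzo surface $X$ of degree $9-n$ is a blowup of $\CP^2$ at $n$ points in general position \cite[Chapter 8]{Dol}. It can therefore be identified with $M_n$ so that its canonical class is $K$, and this gives a homomorphism $\Aut(X)\to W_n$. For $n\ge4$ the homomorphism is injective, since an element of the kernel descends to a projective transformation fixing four points in general position. So for $n\ge4$ an automorphism has the same order as its class.

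\begin{proposition}\label{prop:complex}
Condition (b) holds for every element of $W_3$ and $W_4$, and for every class in List I.
\end{proposition}

\begin{proof}
\emph{The cases $n=3,4$.} Blow up the three coordinate points of $\CP^2$, and also $(1:1:1)$ if $n=4$. The Cremona involution $(1/x:1/y:1/z)$ and the projective transformations permuting the chosen points induce all the generating reflections of $W_n$. For $n=4$ this gives $\Aut(X)\cong W_4$. For $n=3$, the involution and the coordinate permutations generate a group $S_3\times\Z/2\Z$ that maps isomorphically onto $W_3$.

\smallskip
\emph{The case $n=5$.} The equations
\[
x_0^2+x_1^2+x_2^2+x_3^2+x_4^2=x_0^2+ix_1^2-x_2^2-ix_3^2=0
\]
define a smooth intersection of two quadrics in $\CP^4$, which is a del Pezzo surface of degree $4$. It has the automorphism $(x_1:x_2:x_3:-x_0:x_4)$, of order $8$. The group $W_5$ consists of the signed permutations of five letters with an even number of signs. An element of order $8$ must have a negative $4$-cycle, so it also negates the fifth letter. Its polynomial is therefore $\Phi_2\Phi_8$.

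\smallskip
\emph{The cases $n=6,7$.} Put $\zeta_d=e^{2\pi i/d}$. The first three rows below are cubic surfaces in $\CP^3$. The last four are double covers of $\CP^2$ branched along quartics, written in the weighted projective space $\CP(1,1,1,2)$. Partial derivatives show that all are smooth, so they are del Pezzo surfaces of degrees $3$ and $2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|c|l|}
\hline
j&\text{surface}&\varphi_j(x:y:z:t)&\text{order}&P_{\varphi_j}\\ \hline\hline
1&t^3=x^2y+y^2z+z^2x&(\zeta_9x:\zeta_9^7y:\zeta_9^4z:t)&9&\Phi_9\\
2&t^3=x^3+xz^2+y^2z&(x:iy:-z:\zeta_3t)&12&\Phi_3\Phi_{12}\\
3&x^3+y^3+z^3+zt^2=0&(\zeta_3x:\zeta_3^2y:z:-t)&6&\Phi_2^2\Phi_3\Phi_6\\ \hline
4&t^2=x^4+xy^3+yz^3&(x:\zeta_3y:\zeta_9^{-1}z:-t)&18&\Phi_2\Phi_{18}\\
5&t^2=x^3y+y^3z+z^3x&(\zeta_7^4x:\zeta_7^2y:\zeta_7z:-t)&14&\Phi_2\Phi_{14}\\
6&t^2=x^3y+y^3z+z^3x&(y:z:x:-t)&6&\Phi_2^3\Phi_6^2\\
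7&t^2=x^4+xz^3+y^4&(x:iy:\zeta_3z:t)&12&\Phi_2\Phi_6\Phi_{12}\\ \hline
\end{array}
\]
We verify the last column. Suppose that the equation of $X$ has the form $u^e=F$, where $u$ is one coordinate and $F$ involves only the other three. Let $\delta$ multiply $u$ by a primitive $e$th root of unity. Then $X/\langle\delta\rangle$ is a weighted projective plane, so $H_2(X,\Q)^{\langle\delta\rangle}$ has dimension one. Hence any automorphism with $\delta$ as a power is cuspidal. The maps $\varphi_1^3,\varphi_2^4,\varphi_4^9,\varphi_5^7,\varphi_6^3$ have this form with $u=t$, and $\varphi_7^3$ has it with $u=y$.

In rows $1,2,4,5,7$, Proposition~\ref{prop:carter} lists only one cuspidal class of the given order. In rows $3$ and $6$, the cuspidal classes of order $6$ are distinguished by their traces, which we compute from \eqref{eq:lef}.
\begin{itemize}
\item The fixed points of $\varphi_6$ are the points of the branch curve fixed by the cyclic permutation, namely $(1:\zeta_3:\zeta_3^2:0)$ and $(1:\zeta_3^2:\zeta_3:0)$. So the trace is $-1$ and $P_{\varphi_6}=\Phi_2^3\Phi_6^2$.
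\item The map $\varphi_3$ fixes only $p=(0:0:0:1)$. Its square fixes the three points with $x=y=0$. Its cube fixes $p$ and the elliptic curve $t=0$. The traces of $\varphi_3^0,\dots,\varphi_3^5$ are therefore $6,-2,0,-2,0,-2$. Their average is $0$, so $\varphi_3$ is cuspidal, and its trace gives $P_{\varphi_3}=\Phi_2^2\Phi_3\Phi_6$.
\end{itemize}

Finally, on a double plane the involution $\gamma:t\mapsto-t$ is cuspidal, so it acts on $\EE_7$ as $-1$. Computing eigenvalues now gives the six remaining classes of List I:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
\varphi&\varphi_1^3&\varphi_2^2&\varphi_4^3&\varphi_4^9&\varphi_7^3&\gamma\varphi_7^2\\ \hline
P_\varphi&\Phi_3^3&\Phi_3\Phi_6^2&\Phi_2\Phi_6^3&\Phi_2^7&\Phi_2^3\Phi_4^2&\Phi_2\Phi_3^2\Phi_6\\ \hline
\end{array}
\]
This completes the proof.
\end{proof}

\section{From complex to metric Nielsen realization}\label{sec:metric}

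Since $b_2^+(M_n)=1$, a metric on $M_n$ has a nonzero self-dual harmonic $2$-form $\omega$, unique up to scale. The metric is of \emph{positive symplectic type} if its self-dual Weyl curvature satisfies $W^+(\omega,\omega)>0$ at every point \cite{LeB}. Only the following standard implication is needed.

\begin{lemma}\label{lem:metric}
Condition (b) implies conditions (a) and (c).
\end{lemma}

\begin{proof}
Let $\varphi\in\Aut(M_n,J)$ be as in (b). By Tian \cite{Tian}, every del Pezzo surface of degree at most $6$ has a K\"ahler--Einstein metric of positive scalar curvature $R$. By Bando--Mabuchi \cite[Theorem C]{BM}, such a metric can be chosen invariant under any given compact group of automorphisms. Applying this to $\langle\varphi\rangle$ gives (c). The K\"ahler form $\omega$ is self-dual and harmonic, and on any K\"ahler surface $W^+(\omega,\omega)=\frac R6|\omega|^2$. So the same metric gives (a).
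\end{proof}

\section{Obstructing smooth Nielsen realization}\label{sec:smooth}

It remains to show that the classes in List II fail (d). We first prove the genus bound and then combine it with the $G$-signature theorem.

\subsection{The genus bound}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Write $M=M_n$ and $G=\langle\psi\rangle$, and let $\Sigma\subset\Fix(\psi)$ be the given surface. Let $H_G^*$ denote Borel equivariant cohomology with integer coefficients. Let $L\subset H_2$ be the kernel of $N=1+w+\dots+w^{k-1}$. We prove the three inequalities
\[
k^{2g}\ \le\ |H^5_G(M)|\ \le\ [L:(1-w)H_2]\ <\ D(w).
\]

\emph{Step 1.} Let $S\subset M$ be the set of points with nontrivial stabilizer. Choose an invariant metric. An isometry of $M$ is determined by its value and derivative at one point, so $\psi$ acts on the normal planes of $\Sigma$ by rotations of order exactly $k$. Thus $G$ acts freely on a punctured tubular neighborhood of $\Sigma$, and $\Sigma$ is open and closed in $S$.

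By equivariant triangulation \cite{Ill}, $M$ is obtained from $S$ by attaching free $G$-cells of dimension at most $4$. Hence $H^6_G(M,S)=0$, and both restriction maps
\[
H^5_G(M)\longrightarrow H^5_G(S)\longrightarrow H^5_G(\Sigma)=H^5(\Sigma\times BG)
\]
are surjective. By the K\"unneth formula, the last group contains $H^1(\Sigma)\otimes H^4(BG)\cong(\Z/k\Z)^{2g}$.

\smallskip
\emph{Step 2.} Consider the spectral sequence $H^p(G;H^q(M))\Rightarrow H^{p+q}_G(M)$. Only $q=0,2,4$ contribute, and $H^p(G;\Z)=0$ for odd $p$. So $H^5_G(M)$ is a subquotient of $H^3(G;H^2(M))$. By Poincar\'e duality and the formula for the odd cohomology of a cyclic group, that group is $L/(1-w)H_2$.

\smallskip
\emph{Step 3.} The operator $N/k$ is the orthogonal projection onto the fixed space of $w$. So $L$ is the orthogonal complement of $H_2^{\langle w\rangle}$, and $0\ne L\subset\EE_n$. We have
\[
(1-w)L\subset(1-w)H_2\subset L,\qquad [L:(1-w)L]=\det\big((1-w)|_L\big)=D(w).
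\]
Suppose that the first inclusion is an equality. Then every $x\in H_2$ differs from an element of $L$ by a fixed vector. This gives an orthogonal splitting $H_2=H_2^{\langle w\rangle}\oplus L$, so $L$ is unimodular. But an even definite unimodular lattice has rank divisible by $8$ \cite[Chapter V]{Ser}, whereas $L$ has rank between $1$ and $7$. The inclusion is therefore strict.
\end{proof}

\begin{remark}
The strict inequality is where $n\le7$ is needed. The Bertini involution of $M_8$ fixes a surface of genus $4$ and has $D(w)=2^8$.
\end{remark}

\subsection{Nonrealizability of the classes in List II}

Let $\psi\in\Diff^+(M_n)$ have order $k\ge3$ and represent $w\in W_n$. Its fixed set consists of isolated points and surfaces. Along a fixed surface $\Sigma$, it rotates the normal planes through an angle $\theta_\Sigma$ of order $k$. Since $k\ge3$, this rotation orients the normal bundle, so $\Sigma$ is orientable. At an isolated fixed point $p$, the derivative is $\operatorname{diag}(a_p,b_p)$ under some oriented identification $T_pM_n\cong\C^2$, where $a_p,b_p\ne1$ are $k$th roots of unity.

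The $\psi$-signature of $M_n$ is $1-\tau(w)$, because $K$ is positive and $\EE_n$ is negative definite. The $G$-signature theorem \cite[Theorem 2]{Gor} therefore reads
\begin{equation}\label{eq:sign}
1-\tau(w)=\sum_p s(a_p,b_p)+\sum_\Sigma[\Sigma]^2\csc^2\frac{\theta_\Sigma}2,
\qquad s(a,b):=\frac{(a+1)(b+1)}{(a-1)(b-1)}.
\end{equation}

\begin{proposition}\label{prop:smooth}
No class in List II satisfies (d).
\end{proposition}

\begin{proof}
The cubes of the classes $\Phi_2\Phi_4\Phi_6$ and $\Phi_2\Phi_6\Phi_{10}$ have polynomials $\Phi_2^3\Phi_4$ and $\Phi_2^3\Phi_{10}$. So it suffices to treat the other four classes. Suppose that $\varphi$ realizes one of them as in (d). Put $\psi=\varphi^2$ for the class $\Phi_2\Phi_4\Phi_8$, and $\psi=\varphi$ otherwise. Let $k$ be the order of $\psi$ and $w$ its class. The polynomials and \eqref{eq:lef} give the following data.
\[
\renewcommand{\arraystretch}{1.3}
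\begin{array}{|l|l|c|c|c|c|}
\hline
P_\varphi&P_w&k&D(w)&\chi(\Fix(\psi))&1-\tau(w)\\ \hline\hline
\Phi_2^3\Phi_4&\Phi_2^3\Phi_4&4&16&0&4\\
\Phi_2^5\Phi_6&\Phi_2^5\Phi_6&6&32&-1&5\\
\Phi_2^3\Phi_{10}&\Phi_2^3\Phi_{10}&10&8&1&3\\
\Phi_2\Phi_4\Phi_8&\Phi_1\Phi_2^2\Phi_4^2&4&16&2&2\\ \hline
\end{array}
\]
In every row $D(w)\le k^2$, so $\Fix(\psi)$ is a union of spheres and points by Theorem~\ref{thm:genus}. In every row $1-\tau(w)\ne0$, so $\Fix(\psi)$ is nonempty by \eqref{eq:sign}. Hence $\chi(\Fix(\psi))>0$, which rules out the first two rows.

\smallskip
\emph{The third row.} Here $\Fix(\psi)$ is a single point, and \eqref{eq:sign} becomes
\[
(1+a)(1+b)=3(1-a)(1-b)
\]
for tenth roots of unity $a,b\ne1$. The left side is nonzero, so $1+a$ and $1+b$ each occur as a factor in the product $\prod_{j=1}^9(1-\zeta_{10}^j)=10$. It follows that $3$ divides $100$ in the ring of algebraic integers, which is false.

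\smallskip
\emph{The fourth row.} Here $\Fix(\varphi^2)$ is one sphere or two points.

Suppose that it is a sphere $\Sigma$. Then \eqref{eq:sign} for $\varphi^2$ reads $2=2[\Sigma]^2$, so $[\Sigma]^2=1$. Since $\varphi$ preserves $\Sigma$, it sends $[\Sigma]$ to $\pm[\Sigma]$. The vectors it negates lie in $\EE_7$, and those it fixes lie in $\Z K$, where $K^2=2$. All of these have even square, a contradiction.

Suppose that it is two points. The class of $\varphi$ also has trace $-1$ on $\EE_7$, so by \eqref{eq:lef} the fixed set of $\varphi$ consists of the same two points. Let $(a,b)$ be the eigenvalues of $\varphi$ at either one. Then $a^2,b^2\in\{-1,i,-i\}$. The value $s(a^2,b^2)$ is $1$ if $\{a^2,b^2\}=\{i,-i\}$, and is $0$ or $-1$ otherwise. By \eqref{eq:sign} for $\varphi^2$, the two values add up to $2$. So at each point $a$ is a primitive eighth root of unity and $b=\pm a^{-1}$. Now
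\[
s(a,a^{-1})=\frac{|a+1|^2}{|a-1|^2}=3\pm2\sqrt2,\qquad s(a,-a^{-1})=-1.
\]
No two of these numbers, equal or distinct, add up to $2$. This contradicts \eqref{eq:sign} for $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Each of (a), (b) and (c) implies (d), since isometries and holomorphic maps are smooth. Condition (b) implies (a) and (c) by Lemma~\ref{lem:metric}. It remains to show that (d) implies (b).

Assume (d). By Lemma~\ref{lem:weyl} we may take $f\in W_n$, and $f$ is then cuspidal because its fixed lattice has rank one. If $n\ge5$, its class appears in List I or List II by Proposition~\ref{prop:carter}, and List II is excluded by Proposition~\ref{prop:smooth}. So either $n\le4$ or the class of $f$ is in List I. In both cases (b) holds by Proposition~\ref{prop:complex}.
\end{proof}

\end{document}
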